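\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=31mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}

\begin{document}
\title{\bf Connectivity of Token Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The token graph $F_k(G)$ records the ways of placing $k$ identical tokens on distinct vertices of a graph $G$, and of sliding them one at a time along the edges. It is known that if $G$ is $t$-connected then so is $F_k(G)$, and that $F_k(G)$ is $k(t-k+1)$-connected when $t\geq k$. This paper gives short self-contained proofs of both statements, with no assumption that $G$ is large. Each proof is an induction in which one vertex of $G$ is deleted. Neither uses Menger's Theorem or constructs disjoint paths.
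\end{abstract}

\section{Introduction}\label{sec:intro}

When objects move on a graph, a first question is whether every arrangement can be reached from every other. A finer question is how many arrangements must be forbidden before this fails. For identical objects that slide along edges, both are questions about the following graph. Given a graph\footnote{Graphs are finite, simple and undirected. A \emph{$k$-set} of $G$ is a set of $k$ vertices of $G$. A \emph{cut-set} is a set of vertices whose deletion leaves at least two components. For an integer $t\geq1$, a graph is \emph{$t$-connected} if it has more than $t$ vertices and each of its cut-sets has at least $t$ vertices.} $G$ with $n$ vertices and an integer $k$ with $1\leq k\leq n-1$, the \emph{token graph} $F_k(G)$ has one vertex for each $k$-set of $G$. The neighbors of a $k$-set $A$ are the sets $(A\setminus\{v\})\cup\{w\}$ with $v\in A$, $w\notin A$ and $vw\in E(G)$.

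Token graphs were given their name by Fabila-Monroy, Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood~\citep{FFHHUW}. Their central result is a pair of bounds for a $t$-connected graph $G$ \citep[Theorems~5 and~6]{FFHHUW}. First, $F_k(G)$ is $t$-connected. Second, if $t\geq k$ and $n\geq\frac12kt$, then $F_k(G)$ is $k(t-k+1)$-connected. Their proof starts from Menger's Theorem, builds three types of paths in $F_k(G)$, and keeps these paths disjoint by means of a lemma on edge-colored bipartite graphs. They conjectured that the hypothesis $n\geq\frac12kt$ is unnecessary, and Lea\~nos and Trujillo-Negrete~\citep{LT} confirmed this. Constructions of disjoint paths also underlie the later results on edge-connectivity~\citep{LN} and on token graphs of trees~\citep{FLT}.\footnote{The preprint~\citep{Fischer} states that the connectivity of $F_k(G)$ equals its minimum degree for every connected $G$, which would imply both bounds. That statement is false, as an example of Trujillo-Negrete reported in~\citep{LN} shows. For a direct check, join two copies of $K_4$ by one edge $uv$. Then $F_2(G)$ has minimum degree $4$, while the three pairs $\{u,x\}$ inside the copy containing $u$ form a cut-set.}

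We give a much shorter proof of both bounds, the second in the unrestricted form of~\citep{LT}. Each vertex $v$ of $G$ splits $F_k(G)$ into two token graphs of $G-v$, according to whether or not $v$ is occupied (Section~\ref{sect:prop}). Both bounds then follow by counting the vertices of a cut-set in these smaller token graphs (Section~\ref{sect:con}). In particular, with $s:=t-k+1$, the second bound arises as the sum $(k-1)s+s$, with one term for each side of the split. We end with a question on edge-connectivity (Section~\ref{sect:end}).

The closest precedent for this method concerns the Johnson graph $J(n,k)\simeq F_k(K_n)$. Daven and Rodger~\citep{DR} proved that its connectivity is $k(n-k)$ by an induction based on the same split; we rely here on the account of their proof in~\citep{BG}. Three ingredients have counterparts in~\citep{FFHHUW}: fixing a token to obtain a smaller token graph, moving a token shared by two configurations aside and later returning it, and counting the $k$-sets that a cut-set is forced to contain. Our contribution is to combine these so that induction does all the routing. No result of the cited papers is used in the proofs.

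\section{Basic Properties}\label{sect:prop}

From now on, $G$ has $n$ vertices and $F:=F_k(G)$. We assume $1\leq k\leq n-1$, except that Lemma~\ref{lem:Connected} also allows the one-vertex graphs $F_0(G)$ and $F_n(G)$. By following the only token, or the only unoccupied vertex, we see that
\begin{equation}\label{eqn:ends}
F_1(G)\simeq G\simeq F_{n-1}(G)\enspace.
\end{equation}

For a vertex $v$ of $G$, let $F_v^+$ be the subgraph of $F$ induced by the $k$-sets that contain $v$, and let $F_v^-$ be the subgraph induced by those that do not. The vertex sets of these two subgraphs partition $V(F)$. Within either of them, no token enters or leaves $v$. Thus
\begin{equation}\label{eqn:split}
F_v^+\simeq F_{k-1}(G-v)\qquad\text{and}\qquad F_v^-=F_k(G-v)\enspace.
\end{equation}

Now let $G$ be $t$-connected. Then $n\geq t+1$, every vertex of $G$ has degree at least $t$, and $G-v$ is $(t-1)$-connected if $t\geq2$. Exchanging one element of a given $k$-set produces $k(n-k)$ other $k$-sets, and $k(n-k)\geq n-1$. Hence
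\[
|V(F)|>k(n-k)\geq\max\{t,\;k(t-k+1)\}\enspace.
\]
So $F$ has enough vertices for both theorems below, and it remains only to bound the size of its cut-sets.

\section{Connectivity}\label{sect:con}

The inductions start from the following well-known fact.

\begin{lemma}\label{lem:Connected}
If $G$ is connected and $0\leq k\leq n$, then $F_k(G)$ is connected.
\end{lemma}

\begin{proof}
We use induction on $n$. If $k\in\{0,n\}$ then $F$ has one vertex. Otherwise $n\geq2$. Let $v$ be a leaf of a spanning tree of $G$, and let $w$ be its neighbor in the tree. Since $G-v$ is connected, so are $F_v^+$ and $F_v^-$, by \eqref{eqn:split} and induction. For any $(k-1)$-set $S$ avoiding $v$ and $w$, the edge between $S\cup\{v\}$ and $S\cup\{w\}$ joins these two subgraphs.
\end{proof}

The first bound holds for any number of tokens.

\begin{theorem}[\citep{FFHHUW}]\label{thm:Low}
Let $G$ be $t$-connected and let $1\leq k\leq n-1$. Then $F_k(G)$ is $t$-connected.
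\end{theorem}

\begin{proof}
We use induction on $t$, for all $G$ and $k$ at once. By Lemma~\ref{lem:Connected} and \eqref{eqn:ends}, we may assume that $t\geq2$ and $2\leq k\leq n-2$. By \eqref{eqn:split} and induction, all the subgraphs $F_v^+$ and $F_v^-$ are $(t-1)$-connected.

Suppose that $F$ has a cut-set $\mathcal{C}$ with $|\mathcal{C}|\leq t-1$, and take $A$ and $B$ in different components of $F-\mathcal{C}$. By Lemma~\ref{lem:Connected} there is some $X\in\mathcal{C}$. Since $A$ and $B$ differ from $X$, we can choose $a\in A\setminus X$ and $b\in X\setminus B$. Note that $a\neq b$.

Now $A$ is in $F_a^+$ and $B$ is in $F_b^-$, while $X$ is in neither. So each of these two subgraphs has at most $t-2$ vertices in $\mathcal{C}$, and stays connected when they are deleted. Since $\mathcal{C}$ separates $A$ from $B$, it must contain every vertex common to $F_a^+$ and $F_b^-$. These are the $\binom{n-2}{k-1}$ sets that contain $a$ and avoid $b$. Counting $X$ as well, and using $1\leq k-1\leq n-3$, we reach the contradiction
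\[
|\mathcal{C}|\geq\binom{n-2}{k-1}+1\geq n-1\geq t\enspace.\qedhere
\]
\end{proof}

When there are at most $t$ tokens, the bound improves as follows.

\begin{theorem}[\citep{FFHHUW,LT}]\label{thm:High}
Let $G$ be $t$-connected and let $1\leq k\leq t$. Then $F_k(G)$ is $k(t-k+1)$-connected.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $G$ and $t$ at once. Put $s:=t-k+1$. If $k=1$ or $k=t$, then $ks=t$ and Theorem~\ref{thm:Low} applies. So assume that $2\leq k\leq t-1$, and hence $k\leq n-2$. For each vertex $v$, the graph $G-v$ is $(t-1)$-connected. Thus, by \eqref{eqn:split},
\begin{itemize}
\item $F_v^+$ is $(k-1)s$-connected by induction, since $(t-1)-(k-1)+1=s$;
\item $F_v^-$ is $s$-connected by Theorem~\ref{thm:Low}, since $t-1\geq s$.
\end{itemize}
Let $\mathcal{C}$ be a cut-set of $F$. We show that $|\mathcal{C}|\geq ks$.

First suppose that two sets $A$ and $B$ in different components of $F-\mathcal{C}$ have a common element $v$. Then $\mathcal{C}$ separates $A$ from $B$ in $F_v^+$, so it contains at least $(k-1)s$ vertices of $F_v^+$. In $G$, the vertex $v$ has at least $t-(k-1)=s$ neighbors outside $A$. Moving the token at $v$ to each of them shows that $A$ has at least $s$ neighbors in $F_v^-$. The same holds for $B$. If $\mathcal{C}$ contained fewer than $s$ vertices of $F_v^-$, then $F_v^--\mathcal{C}$ would be connected and would contain a neighbor of $A$ and a neighbor of $B$, which is impossible. Hence
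\[
|\mathcal{C}|\geq(k-1)s+s=ks\enspace.
\]

Now suppose that sets in different components of $F-\mathcal{C}$ are always disjoint. Let $U\subseteq V(G)$ be the union of the sets in one component, and let $u:=|U|$. Every $k$-set not in $\mathcal{C}$ is either contained in $U$ or disjoint from $U$. Both kinds occur, so $k\leq u\leq n-k$. Since $k\geq2$, a $k$-set with exactly $k-1$ elements in $U$ is of neither kind, and is therefore in $\mathcal{C}$. As $1\leq k-1\leq u-1$,
\[
|\mathcal{C}|\geq\binom{u}{k-1}(n-u)\geq u(n-u)\geq k(n-k)\geq ks\enspace.\qedhere
\]
\end{proof}

Examples from~\citep{FFHHUW} show that Theorems~\ref{thm:Low} and~\ref{thm:High} together give the best possible bound in terms of $k$ and $t$. For $k\leq t$, every vertex of $F_k(K_{t+1})$ has degree $k(t-k+1)$. For $k\geq t$, two copies of $K_k$ joined by $t$ independent edges form a $t$-connected graph, and the vertex set of either copy has degree $t$ in its $k$-token graph.

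\section{Open Problems}\label{sect:end}

Lea\~nos and Ndjatchi~\citep{LN} proved the edge analogue of Theorem~\ref{thm:High}: if $G$ is $t$-edge-connected and $k\leq t$, then $F_k(G)$ is $k(t-k+1)$-edge-connected. The argument above does not transfer directly, because deleting one vertex can disconnect a graph of large edge-connectivity.

\begin{open}
Does the edge analogue of Theorem~\ref{thm:High} have an inductive proof that avoids constructing edge-disjoint paths?
\end{open}

\end{document}
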